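\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{The invariants of fibered spherical 3-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2013 Mecchia and Seppi computed the Seifert invariants of the quotients of $S^3$ by the finite subgroups of $\SO(4)$ that preserve the Hopf fibration. We give a short proof of their result. All the local invariants follow from one formula, which is read off in a single chart. For the abelian groups, the hardest part of the original proof, we obtain closed expressions for the invariants and for the underlying lens space, and we deduce the original expressions from them.
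\end{abstract}

\maketitle

\section{Introduction}

Closed orientable spherical 3-orbifolds correspond to finite subgroups of $\SO(4)$. These groups were listed by Threlfall and Seifert \cite{TS}. The usual enumeration is that of Du Val \cite{DV}, to which three families must be added (see \cite{CS,MS}). Dunbar determined the topology of the quotients that admit no Seifert fibration \cite{Dun3}, and of the fibered ones with underlying space $S^3$ \cite{Dun2}.

The general fibered case is due to Mecchia and Seppi. Their main result \cite[Tables 2, 3 and 4]{MS} gives the base orbifold, the Euler number and the local invariants for every family of groups preserving the Hopf fibration. It also gives the underlying space for the abelian and generalized dihedral families, and the singular set for the abelian ones. Most of their proof concerns the abelian groups. They find the elements with fixed points, divide by them, construct a generator of the group that is left, and follow the homology class of a fiber through the successive quotients, with several cases according to parity. The other families are reduced to this computation. The tables are still used in their original form \cite{MSch,CL}, and we know of no other proof of them.

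In this paper we take the quotients in a different order. We first divide by the cyclic group, of order $k$ say, that maps every Hopf fiber to itself. The stabilizer of a fiber then acts exactly as in the \emph{definition} of the local invariant, and over a point $x$ of index $\beta$ we read off
\[
\frac{\alpha}{\beta}\equiv\frac{k}{2\beta}-\chi(q_x)\pmod 1 .
\]
Here $q_x$ is the unit quaternion that rotates by $2\pi/\beta$ about $x$, and $\chi$ is a character which is visible in Du Val's symbol for the group. For Family 1, for instance, the invariants are $(m\pm n\bar s)/nr$, where $\bar s$ is the inverse of $s$ modulo $r$. The elements with fixed points need not be found beforehand, since they are determined by the invariants.

The ingredients are classical. Seifert invariants are treated as isotropy weights of a circle bundle in \cite{FS}, for example. For subgroups of $\mathrm U(2)$ acting freely on $S^3$, dividing first by the scalars is a familiar step in resolving the quotient singularity; see \cite{Br} and \cite[Section 2]{LV}, where the resulting weights are listed. From \cite{MS} we keep the computation of the base and of the Euler number from the action on $S^2$, the conjugation of a fiber to a standard position, and the passage to a subgroup of index two. We also keep their ways of recognizing the underlying spaces, by removing rotations and by gluing two balls. No result proved in \cite{MS} is assumed.

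Section~\ref{groups} fixes the notation for the groups. In Section~\ref{seifert} we recall the invariants and prove the general formula (Theorem~\ref{main}). Section~\ref{abelian} treats Families $1$, $1'$, $11$ and $11'$, and recovers Tables 2 and 3 of \cite{MS} (Theorem~\ref{toral} and Corollary~\ref{original}). Section~\ref{remaining} treats the other families and recovers their Table 4 (Theorem~\ref{rest}).

\section{Finite subgroups of $\SO(4)$}\label{groups}

We regard $S^3$ as the group of unit quaternions $z=z_1+z_2j$, with $(z_1,z_2)\in\CC^2$, oriented as the boundary of the unit ball of $\CC^2$. It contains the unit complex numbers $S^1$ and the sphere $S^2$ of pure unit quaternions. The formula $\Phi(p,q)(z)=pzq^{-1}$ defines a surjective homomorphism $\Phi:S^3\times S^3\to\SO(4)$ whose kernel is generated by $(-1,-1)$.

Throughout, $G$ is a finite subgroup of $(S^1\cup S^1j)\times S^3$ containing $(-1,-1)$, and $S^3/G$ means $S^3/\Phi(G)$. Given an isomorphism $\phi:L/L_K\to R/R_K$ between quotients of finite subgroups of $S^3$, Du Val's symbol denotes the group
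\[
(L/L_K,R/R_K)=\{(p,q)\in L\times R\mid \phi(pL_K)=qR_K\}.
\]
We write $C_n\subset S^1$ for the group of $n$-th roots of unity and $D^*_{4n}=C_{2n}\cup C_{2n}j$ for the binary dihedral group. The binary tetrahedral, octahedral and icosahedral groups are $T^*$, $O^*$ and $I^*$, with $D_8^*\subset T^*\subset O^*$.

Four of the families can be written with a parameter $\delta\in\{1,2\}$:
\[
\begin{array}{ll}
(C_{\delta mr}/C_{\delta m},\,C_{\delta nr}/C_{\delta n})_s &\quad\text{Family $1$ if $\delta=2$, Family $1'$ if $\delta=1$;}\\[3pt]
(D^*_{2\delta mr}/C_{\delta m},\,D^*_{2\delta nr}/C_{\delta n})_s &\quad\text{Family $11$ if $\delta=2$, Family $11'$ if $\delta=1$.}
\end{array}
\]
Here $\gcd(s,r)=1$, and if $\delta=1$ then $m,n$ are odd and $r$ is even. On coset representatives, $\phi$ is given by $e^{2\pi i/(\delta mr)}\mapsto e^{2\pi is/(\delta nr)}$ and, in the second line, $j\mapsto j$.

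The other families appear in Tables~\ref{cyclic} and~\ref{dihedral}, numbered as in \cite{MS}. In Families $33$ and $33'$ the isomorphism is $e^{\pi i/(2m)}\mapsto j$, $j\mapsto e^{\pi i/(2n)}$. (For Family $33'$ these angles are misprinted in \cite{MS}; see also \cite{CL}.) In all other cases our argument applies to every choice of $\phi$.

\section{Seifert orbifolds and the Hopf fibration}\label{seifert}

Our conventions are those of \cite{BS,MS}. A Seifert fibration of an oriented 3-orbifold $O$ is a map to a 2-orbifold which is locally of the form $(U\times S^1)/\Delta\to U/\Delta$. Here $U/\Delta$ is a chart of the base, $U$ is a disc, and $\Delta$ acts diagonally on $U\times S^1$, preserving the orientation.

Let $\beta$ be the order of the rotation subgroup of $\Delta$. Suppose that the element rotating $U$ by $2\pi/\beta$ rotates $S^1$ by $-2\pi\alpha/\beta$, the product orientation being that of $O$. Then the \emph{local invariant} of the central fiber is $\alpha/\beta$, both for a cone point ($\Delta$ a group of rotations) and for a corner reflector ($\Delta$ containing reflections). The numerator is defined modulo $\beta$ and the fraction is not reduced. The subgroup fixing $\{0\}\times S^1$ pointwise has order $\gcd(\alpha,\beta)$, which is the \emph{singularity index} of the fiber. In the symbol of a 2-orbifold, the indices of cone points precede the semicolon and those of corner reflectors follow it. Indices equal to $1$ may be ignored.

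When the base has at most one boundary component, a closed fibered orbifold is determined by its base, its local invariants and its Euler number $e$; see \cite{BS,Dun1}. We use two standard facts about $e$. It equals $-1$ for the Hopf fibration, and it is natural in the following sense (\cite{BS,Dun1}; for manifolds, \cite[Theorem 3.6]{Sc}).

\begin{Proposition}\label{natural}
Let $O\to O'$ be a finite covering of closed oriented Seifert orbifolds, preserving orientations and fibrations. If it has degree $k$ on a generic fiber and degree $l$ on the base, then $e(O')=(k/l)\,e(O)$.
\end{Proposition}

We write the Hopf fibration as $\pi:S^3\to S^2$, $\pi(z)=z^{-1}iz$. Its fibers are the circles $S^1z$, on which $z_1/z_2$ is constant. The fibers over $i$ and $-i$ are $\{z_2=0\}$ and $\{z_1=0\}$. Since $p^{-1}ip$ equals $i$ for $p\in S^1$ and $-i$ for $p\in S^1j$, an element $(p,q)$ of $G$ preserves the fibration and acts on $S^2$ by
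\begin{equation}\label{base}
x\mapsto qxq^{-1}\quad\text{if }p\in S^1,\qquad\qquad x\mapsto -qxq^{-1}\quad\text{if }p\in S^1j.
\end{equation}
Let $\Gamma\subset\mathrm O(3)$ be the group of these maps. Its rotations come from the subgroup $G^+=G\cap(S^1\times S^3)$. Let $R^+$ be the projection of $G^+$ to the second factor. We define an integer $k$ and a homomorphism $\chi:R^+\to\RR/\ZZ$ by
\[
C_k=\{p\in S^1\mid (p,1)\in G\},\qquad\qquad e^{2\pi i\chi(q)}=p^k\quad\text{for }(p,q)\in G^+.
\]
This makes sense because $q$ determines $p$ up to a factor in $C_k$. In Du Val's notation $C_k=L_K\cap S^1$, and the kernel of $\chi$ is $R_K$.

\begin{Theorem}\label{main}
The Hopf fibration induces a Seifert fibration $S^3/G\to S^2/\Gamma$ with Euler number $-k/|\Gamma|$. If the rotations in $\Gamma$ that fix $x\in S^2$ form a group of order $\beta$, then $q_x=\cos(\pi/\beta)+x\sin(\pi/\beta)$ lies in $R^+$, and the local invariant over $x$ is $\alpha/\beta$, where
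\begin{equation}\label{formula}
\alpha\equiv\frac k2-\beta\,\chi(q_x)\pmod\beta .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{base}, a pair $(p,q)$ acts trivially on $S^2$ exactly when $p\in S^1$ and $q=\pm1$. So the kernel $K$ of $\Phi(G)\to\Gamma$ consists of the maps $z\mapsto pz$ with $p\in C_k$. It acts freely on $S^3$.

Conjugating $G$ by an element $(1,u)$ respects the orientation, the fibration and the statement, so we may assume that $x=i$. The functions
\[
w=z_2/z_1,\qquad \tau=(z_1/|z_1|)^k
\]
identify $\{z_1\neq0\}/K$ with $\CC\times S^1$, fibered by the circles $\{w\}\times S^1$. They preserve the orientation, because at $z=1$ the coordinate directions are those of the positive basis $j,\,ij,\,i$.

By \eqref{base}, a pair fixing $i$ lies in $S^1\times S^1$ or in $(S^1\times S^1)(j,j)$. For $p,q\in S^1$ we have
\begin{equation}\label{linear}
\Phi(p,q)(z)=pq^{-1}z_1+pq\,z_2j,\qquad \Phi(j,j)(z)=\bar z_1+\bar z_2j .
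\end{equation}
In the new coordinates these two maps are
\[
(w,\tau)\mapsto(q^2w,\;p^kq^{-k}\tau),\qquad (w,\tau)\mapsto(\bar w,\bar\tau).
\]
Thus the stabilizer $\Delta$ of $i$ in $\Gamma=\Phi(G)/K$ acts diagonally. For a small disc $U$ centered at $w=0$, the part of $S^3/G$ lying over $U/\Delta$ is $(U\times S^1)/\Delta$, so we have a Seifert fibration over $S^2/\Gamma$. Proposition~\ref{natural} gives its Euler number.

The rotation of $U$ by $2\pi/\beta$ comes from a pair $(p,q)\in G^+$ with $q=\pm e^{\pi i/\beta}$. Since $(-1,-1)\in G$, we can take $q=e^{\pi i/\beta}=q_x$. By the definition of the local invariant,
\[
e^{-2\pi i\alpha/\beta}=p^kq^{-k}=e^{2\pi i\chi(q_x)}e^{-\pi ik/\beta},
\]
which is \eqref{formula}.
\end{proof}

\section{Quotients by abelian and generalized dihedral groups}\label{abelian}

We write $[\theta_1,\theta_2]$ for the map $(z_1,z_2)\mapsto(e^{2\pi i\theta_1}z_1,e^{2\pi i\theta_2}z_2)$. For coprime $f$ and $\ell$, the lens space $L(f,\ell)$ is the quotient of $S^3$ by $[1/f,\ell/f]$.

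Let $G$ belong to Family $1$, $1'$, $11$ or $11'$, so that $k=\delta m$. Choose $\bar s$ with $s\bar s\equiv1\pmod r$ and define the integers
\[
\beta=\frac{\delta nr}2,\qquad \alpha_1=\frac{\delta(m-n\bar s)}2,\qquad \alpha_2=\frac{\delta(m+n\bar s)}2,\qquad t_i=\gcd(\alpha_i,\beta).
\]
Modulo $\beta$, the $\alpha_i$ do not depend on the choice of $\bar s$. Choose also $y$ with $y\alpha_1\equiv t_1\pmod\beta$.

\begin{Theorem}\label{toral}
In Families $1$ and $1'$, the orbifold $S^3/G$ has base $S^2(\beta,\beta)$, local invariants $\alpha_1/\beta$ and $\alpha_2/\beta$, and Euler number $-2m/(nr)$. Its underlying space is
\[
L(f,\ell),\qquad f=\frac{k\beta}{t_1t_2},\qquad \ell=\frac{t_1-yk}{t_2}.
\]
The cores of the two standard solid tori of this lens space have singularity indices $t_1$ and $t_2$, and there are no other singular points.

In Families $11$ and $11'$, the base is $D^2(;\beta,\beta)$, the local invariants are the same, the Euler number is $-m/(nr)$, and the underlying space is $S^3$.
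\end{Theorem}

\begin{proof}
\textbf{Case 1.} \emph{Families $1$ and $1'$.} Here $R^+=C_{2\beta}$, so $\Gamma$ is the group of $\beta$ rotations about $\pm i$. The group $G$ contains $\rho=(e^{2\pi i\bar s/(kr)},e^{\pi i/\beta})$, hence $\chi(q_{\pm i})=\pm\bar s/r$. Theorem~\ref{main} now gives the base, the Euler number and the local invariants.

By \eqref{linear}, the group $\Phi(G)$, of order $k\beta$, consists of maps $[\theta_1,\theta_2]$. It therefore acts freely outside the circles $\{z_2=0\}$ and $\{z_1=0\}$. These have singularity indices $t_1$ and $t_2$, so their pointwise stabilizers are generated by $[0,1/t_1]$ and $[1/t_2,0]$. Let $F$ be the product of the two stabilizers. Multiplying the arguments of $z_1$ and $z_2$ by $t_2$ and $t_1$ identifies the space $S^3/F$ with $S^3$. The group $A=\Phi(G)/F$, of order $f$, acts on this sphere, and
\begin{equation}\label{induce}
\Bigl[\frac{t_1u}{k\beta},\frac{t_2v}{k\beta}\Bigr]\in\Phi(G)\quad\text{acts as}\quad\Bigl[\frac uf,\frac vf\Bigr].
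\end{equation}
The action of $A$ on the second coordinate is faithful. Indeed, if $[\theta_1,\theta_2]\in\Phi(G)$ and $t_1\theta_2\in\ZZ$, then $[0,\theta_2]\in F$, so $[\theta_1,0]$ lies in $\Phi(G)$ and hence in $F$.

Now $\Phi(G)$ contains $[1/k,1/k]$ and $\Phi(\rho)=[-\alpha_1/(k\beta),\alpha_2/(k\beta)]$. Since $\alpha_1+\alpha_2=k$, we have
\[
\Phi(\rho)^{-y}\,\Bigl[\frac1k,\frac1k\Bigr]^{(t_1-y\alpha_1)/\beta}=\Bigl[\frac{t_1}{k\beta},\frac{t_1-yk}{k\beta}\Bigr].
\]
The number $\ell$ is an integer because $t_1-yk\equiv-y\alpha_2\pmod\beta$. By \eqref{induce} this element acts as $[1/f,\ell/f]$, which has order $f$ and so generates $A$. By faithfulness $\ell$ is prime to $f$, and the underlying space is $L(f,\ell)$.

\smallskip\noindent
\textbf{Case 2.} \emph{Families $11$ and $11'$.} Now $G^+$ is the group of Case 1, and $G$ is generated by $G^+$ and $(j,j)$. The latter acts on $S^2$ as a reflection fixing $\pm i$. So the base is $D^2(;\beta,\beta)$, and Theorem~\ref{main} gives the same local invariants and half the Euler number.

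The underlying space is the quotient of $L(f,\ell)$ by complex conjugation. On the solid torus $|z_2|\le|z_1|$ of $L(f,\ell)$ we have coordinates $(z_2\zeta^{-\ell},\zeta^f)\in D^2\times S^1$, where $\zeta=z_1/|z_1|$. The involution reflects both factors, so the quotient of this solid torus is a ball. The same holds for the other solid torus, and two balls glued along their boundaries form $S^3$.
\end{proof}

\subsection{Comparison with the original formulae}

Theorem~\ref{toral} completely describes these orbifolds. Tables 2 and 3 of \cite{MS} express the same data through the auxiliary integers collected in Table~\ref{auxiliary}, and it only remains to translate. As in \cite{MS} we take $s$ odd. This is no restriction: if $s$ is even, then $r$ is odd and $s+r$ defines the same group.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|}
\hline
$h=\gcd(m,n)$,\quad $m'=m/h$,\quad $n'=n/h$\\
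$\epsilon=2$ if $m'n'$ is odd,\quad $\epsilon=1$ if $m'n'$ is even\\
$a=\gcd(n'-sm',\,n'+sm',\,\delta m'n'r)$\\
$b_1=\gcd\bigl(\frac{n'-sm'}a,\frac{\delta m'n'r}a\bigr)$,\quad
$b_2=\gcd\bigl(\frac{n'+sm'}a,\frac{\delta m'n'r}a\bigr)$,\quad
$f_i=\gcd\bigl(\epsilon,\frac r{b_i}\bigr)$\\
$\nu$ is the least positive integer such that $\frac{\epsilon n'}{a\nu}$ is an integer prime to $\frac a\epsilon$\\
$g=\frac{\nu^2a(n'-sm')-2n'm'r}{f_1a\nu b_1}$,\quad
$d=\frac{\nu^2a(n'+sm')+2n'm'r}{f_2a\nu b_2}$,\quad
$c=\nu s+r\frac{2n'}{a\nu}$\\[4pt]
\hline
\end{tabular}
\medskip
\caption{The auxiliary integers of \cite{MS}}\label{auxiliary}
\end{table}

\begin{Corollary}\label{original}
In Theorem~\ref{toral} we have
\[
t_i=\frac{\delta f_ib_ih}2,\qquad f=\frac{2m'n'r}{f_1f_2b_1b_2},
\]
and $f_1=f_2=2$ if $\delta=1$. Moreover $c$ has an inverse $\bar c$ modulo $n'r$, $g$ has an inverse $\bar g$ modulo $f$, and
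\[
\alpha_1\equiv-g\bar c\,t_1,\quad \alpha_2\equiv d\bar c\,t_2\pmod\beta,\qquad\qquad \ell\equiv d\bar g\pmod f.
\]
\end{Corollary}

With these substitutions, Theorem~\ref{toral} is Table 2 of \cite{MS} for $\delta=1$ and Table 3 of \cite{MS} for $\delta=2$. For the proof, put
\[
\gamma=\gcd(n',s),\qquad u_1=\gcd(n'-sm',r),\qquad u_2=\gcd(n'+sm',r).
\]

\begin{Claim}\label{gcds}
We have $t_i=\delta hu_i/2$, $a=\epsilon\gamma$ and $f_ib_i=u_i$. If $\delta=1$, then $f_i=2$.
\end{Claim}

\begin{proof}
Changing the sign of $s$ exchanges the two indices, so we take $i=1$. The integer $m'-n'\bar s$ is prime to $n'$ and congruent to $-\bar s(n'-sm')$ modulo $r$. Its gcd with $n'r$ is therefore $u_1$, which gives $t_1$.

The integers $n'/\gamma$ and $sm'/\gamma$ are coprime and have the parities of $n'$ and $m'$. So their sum and difference have gcd $\epsilon$, and both are prime to $m'n'/\gamma$. As $\delta r$ is even and prime to $\gamma$, we get $a=\epsilon\gamma$ and $\epsilon b_1=\gcd(n'-sm',\delta r)$. If $\epsilon=1$, then $n'-sm'$ is odd and $b_1=u_1$. If $\delta=1$, then $\epsilon=2$ and $2b_1=u_1$ divides $r$, so $f_1=2$. If $\epsilon=\delta=2$, write $n'-sm'=2v$; then $b_1=\gcd(v,r)$ and $u_1=\gcd(2v,r)=b_1\gcd(2,r/b_1)$.
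\end{proof}

This gives the formulae for $t_i$ and $f$. It also shows that $c\equiv\nu s\pmod r$ and
\begin{equation}\label{gd}
gu_1=\nu n'-cm',\qquad du_2=\nu n'+cm',\qquad fu_1u_2=2m'n'r .
\end{equation}
In particular $g$ and $d$ are integers.

\begin{Claim}
We have $\gcd(c,n'r)=1$ and $\gcd(g,f)=1$.
\end{Claim}

\begin{proof}
By the definition of $\nu$ we have $n'=\gamma\nu n_0$, where $n_0$ is prime to $s$ and every prime factor of $\gamma\nu$ divides $s$. Since $s$ is prime to $2n_0r$, each prime factor of $n'r$ divides exactly one summand of $c=\nu s+(2/\epsilon)n_0r$. This proves the first assertion.

It follows that $\nu n'-cm'$ is prime to $m'n'$. Being congruent to $\nu(n'-sm')$ modulo $r$, it has gcd $u_1$ with $r$. So $g$ is prime to $m'n'r/u_1=fu_2/2$. A common prime factor of $g$ and $f$ can thus only be $2$, with $m'n'$ and $u_2$ odd. But then $r$ is odd, $c=\nu s+n_0r$ is even, and $g$ is odd by \eqref{gd}.
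\end{proof}

\begin{proof}[Proof of Corollary~\ref{original}]
Only the three congruences are left. Since $c\equiv\nu s\pmod r$, we may take $\bar s=\nu\bar c$. Then Claim~\ref{gcds} and \eqref{gd} give
\[
-g\bar c\,t_1-\alpha_1=d\bar c\,t_2-\alpha_2=\frac{\delta m}2(c\bar c-1),
\]
which is a multiple of $\delta mn'r/2=m'\beta$. The same congruence for $c$ shows that the pair $(e^{2\pi i\nu/(\delta mr)},e^{2\pi ic/(\delta nr)})$ lies in $G^+$. By \eqref{linear} and \eqref{gd}, its image under $\Phi$ is $[t_1g/(k\beta),t_2d/(k\beta)]$. By \eqref{induce}, $[g/f,d/f]$ is then a power of $[1/f,\ell/f]$, so $d\equiv g\ell\pmod f$.
\end{proof}

\begin{remark}
We have defined $a$ as in the text of \cite[Section 4]{MS}. The tables of the arXiv version have $m'+sn'$ in place of $n'+sm'$. This is a misprint: in Family $1'$ with $m=1$, $n=s=3$ and $r=4$ it would give $f=1/3$.
\end{remark}

\section{Quotients by the other groups}\label{remaining}

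Tables~\ref{cyclic} and~\ref{dihedral} together contain the 25 families of \cite[Table 4]{MS}. The local invariants are listed in the order of the indices of the base.

\begin{Theorem}\label{rest}
For each group $G$ in Tables~\ref{cyclic} and~\ref{dihedral}, the fibration of $S^3/G$ induced by the Hopf fibration has the stated Euler number, base and local invariants.
\end{Theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & group & $e$ & base & $\chi(q_x)$ & invariants\\
\hline
2 & $(C_{2m}/C_{2m},D^*_{4n}/D^*_{4n})$ & $-\frac mn$ & $S^2(2,2,n)$ & $0,0,0$ & $\frac m2,\frac m2,\frac mn$\\
3 & $(C_{4m}/C_{2m},D^*_{4n}/C_{2n})$ & $-\frac mn$ & $S^2(2,2,n)$ & $\frac12,\frac12,0$ & $\frac{m+1}2,\frac{m+1}2,\frac mn$\\
4 & $(C_{4m}/C_{2m},D^*_{8n}/D^*_{4n})$ & $-\frac m{2n}$ & $S^2(2,2,2n)$ & $0,\frac12,\frac12$ & $\frac m2,\frac{m+1}2,\frac{m+n}{2n}$\\
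34 & $(C_{4m}/C_{m},D^*_{4n}/C_{n})$ & $-\frac m{2n}$ & $S^2(2,2,n)$ & $\pm\frac14,\mp\frac14,\frac12$ & $\frac m2,\frac{m+1}2,\frac{(m+n)/2}n$\\
5 & $(C_{2m}/C_{2m},T^*/T^*)$ & $-\frac m6$ & $S^2(2,3,3)$ & $0,0,0$ & $\frac m2,\frac m3,\frac m3$\\
6 & $(C_{6m}/C_{2m},T^*/D^*_8)$ & $-\frac m6$ & $S^2(2,3,3)$ & $0,-\frac13,\frac13$ & $\frac m2,\frac{m+1}3,\frac{m+2}3$\\
7 & $(C_{2m}/C_{2m},O^*/O^*)$ & $-\frac m{12}$ & $S^2(2,3,4)$ & $0,0,0$ & $\frac m2,\frac m3,\frac m4$\\
8 & $(C_{4m}/C_{2m},O^*/T^*)$ & $-\frac m{12}$ & $S^2(2,3,4)$ & $\frac12,0,\frac12$ & $\frac{m+1}2,\frac m3,\frac{m+2}4$\\
9 & $(C_{2m}/C_{2m},I^*/I^*)$ & $-\frac m{30}$ & $S^2(2,3,5)$ & $0,0,0$ & $\frac m2,\frac m3,\frac m5$\\
\hline
\end{tabular}
\medskip
\caption{$L$ cyclic. In Family 34, $m$ and $n$ are odd.}\label{cyclic}
\end{table}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
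\begin{tabular}{|l|c|c|c|c|c|c|}
\hline
 & group & $G^+$ & $e$ & base & invariants & case\\
\hline
2bis & $(D^*_{4m}/D^*_{4m},C_{2n}/C_{2n})$ & $1$, $r=1$ & $-\frac mn$ & $D^2(n;)$ & $\frac mn$ & $n$ even\\
 & & & & $\RR P^2(n)$ & $\frac mn$ & $n$ odd\\
3bis & $(D^*_{4m}/C_{2m},C_{4n}/C_{2n})$ & $1$, $r=1$ & $-\frac mn$ & $D^2(n;)$ & $\frac mn$ & $n$ odd\\
 & & & & $\RR P^2(n)$ & $\frac mn$ & $n$ even\\
4bis & $(D^*_{8m}/D^*_{4m},C_{4n}/C_{2n})$ & $1$, $r=2$ & $-\frac m{2n}$ & $D^2(2n;)$ & $\frac{m+n}{2n}$ & \\
34bis & $(D^*_{4m}/C_{m},C_{4n}/C_{n})$ & $1'$, $r=2$ & $-\frac m{2n}$ & $D^2(n;)$ & $\frac{(m+n)/2}n$ & $m,n$ odd\\
\hline
10 & $(D^*_{4m}/D^*_{4m},D^*_{4n}/D^*_{4n})$ & 2 & $-\frac m{2n}$ & $D^2(;2,2,n)$ & $\frac m2,\frac m2,\frac mn$ & $n$ even\\
 & & & & $D^2(2;n)$ & $\frac m2,\frac mn$ & $n$ odd\\
13bis & $(D^*_{4m}/C_{2m},D^*_{8n}/D^*_{4n})$ & 2 & $-\frac m{2n}$ & $D^2(;2,2,n)$ & $\frac m2,\frac m2,\frac mn$ & $n$ odd\\
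 & & & & $D^2(2;n)$ & $\frac m2,\frac mn$ & $n$ even\\
13 & $(D^*_{8m}/D^*_{4m},D^*_{4n}/C_{2n})$ & 3 & $-\frac m{2n}$ & $D^2(;2,2,n)$ & $\frac{m+1}2,\frac{m+1}2,\frac mn$ & $n$ even\\
 & & & & $D^2(2;n)$ & $\frac{m+1}2,\frac mn$ & $n$ odd\\
33 & $(D^*_{8m}/C_{2m},D^*_{8n}/C_{2n})$ & 3 & $-\frac m{2n}$ & $D^2(;2,2,n)$ & $\frac{m+1}2,\frac{m+1}2,\frac mn$ & $n$ odd\\
 & & & & $D^2(2;n)$ & $\frac{m+1}2,\frac mn$ & $n$ even\\
12 & $(D^*_{8m}/D^*_{4m},D^*_{8n}/D^*_{4n})$ & 4 & $-\frac m{4n}$ & $D^2(;2,2,2n)$ & $\frac m2,\frac{m+1}2,\frac{m+n}{2n}$ & \\
$33'$ & $(D^*_{8m}/C_{m},D^*_{8n}/C_{n})$ & 34 & $-\frac m{4n}$ & $D^2(;2,2,n)$ & $\frac m2,\frac{m+1}2,\frac{(m+n)/2}n$ & $m,n$ odd\\
\hline
14 & $(D^*_{4m}/D^*_{4m},T^*/T^*)$ & 5 & $-\frac m{12}$ & $D^2(3;2)$ & $\frac m3,\frac m2$ & \\
16 & $(D^*_{4m}/C_{2m},O^*/T^*)$ & 5 & $-\frac m{12}$ & $D^2(;2,3,3)$ & $\frac m2,\frac m3,\frac m3$ & \\
18 & $(D^*_{12m}/C_{2m},O^*/D^*_8)$ & 6 & $-\frac m{12}$ & $D^2(;2,3,3)$ & $\frac m2,\frac{m+1}3,\frac{m+2}3$ & \\
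15 & $(D^*_{4m}/D^*_{4m},O^*/O^*)$ & 7 & $-\frac m{24}$ & $D^2(;2,3,4)$ & $\frac m2,\frac m3,\frac m4$ & \\
17 & $(D^*_{8m}/D^*_{4m},O^*/T^*)$ & 8 & $-\frac m{24}$ & $D^2(;2,3,4)$ & $\frac{m+1}2,\frac m3,\frac{m+2}4$ & \\
19 & $(D^*_{4m}/D^*_{4m},I^*/I^*)$ & 9 & $-\frac m{60}$ & $D^2(;2,3,5)$ & $\frac m2,\frac m3,\frac m5$ & \\
\hline
\end{tabular}
\medskip
\caption{$L$ binary dihedral. The third column gives the family of $G^+$, with the same $m$ and $n$ (and $s=1$).}\label{dihedral}
\end{table}

\begin{proof}
\textbf{Case 3.} \emph{$L$ is cyclic (Table~\ref{cyclic}).} Here $k=|L_K|$, and $\Gamma=R/\{\pm1\}$ is a dihedral, tetrahedral, octahedral or icosahedral group of rotations. Theorem~\ref{main} gives the base and the Euler number $-2|L_K|/|R|$. Since $\ker\chi=R_K$, the order of $\chi(q_x)$ in $\RR/\ZZ$ is the order of $q_x$ in $R/R_K$. This yields the column $\chi(q_x)$ as follows.
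\begin{itemize}
\item In Families 2, 5, 7 and 9 we have $R=R_K$, so $\chi=0$.
\item For $R=D^*_{4N}$ the cone points are represented by $x=j,\ e^{\pi i/N}j,\ i$, with $q_x=j,\ e^{\pi i/N}j,\ e^{\pi i/N}$. The orders modulo $R_K$ are $2,2,1$ in Family 3, and $1,2,2$ in Family 4, and $4,4,2$ in Family 34. In the last case the first two values of $\chi$ differ by the third, so they are $\frac14$ and $-\frac14$ in some order.
\item In Family 6, $q_x$ lies in $D^*_8$ only for $\beta=2$. The points of index 3 are represented by the two ends $\pm x$ of a threefold axis, and $q_{-x}=q_x^{-1}$. The values there are $\frac13$ and $-\frac13$.
\item In Family 8, $q_x$ lies in $T^*$ only for $\beta=3$.
\end{itemize}
Substituting in \eqref{formula} gives the last column. In Family 34 the first two numerators come out as $(m\mp1)/2$. These are consecutive integers, so modulo 2 they are $m$ and $m+1$ in some order.

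\smallskip\noindent
\textbf{Case 4.} \emph{$L$ is binary dihedral (Table~\ref{dihedral}).} The subgroup $G^+$ has index two and equals $((L\cap S^1)/(L_K\cap S^1),R^+/R_K)$, where $R^+/R_K$ is the image of $L\cap S^1$ under $\phi$. This gives the column $G^+$. By Theorem~\ref{main}, passing from $G^+$ to $G$ halves the Euler number and does not change the local invariant over any $x\in S^2$. So only the base has to be found.

The base is the quotient of the base of $S^3/G^+$, a sphere, by an orientation-reversing involution. It is a disc if the involution has a fixed point, and a projective plane otherwise. Fixed cone points become corner reflectors, and the other cone points are identified in pairs.

Let $R^-$ be the projection of $G\setminus G^+$ to the second factor. It is a coset of $R^+$, equal to $R$ if $R^+=R$ and to $R\setminus R^+$ otherwise. By \eqref{base}, the image of $x$ is fixed exactly when $qx=-xq$ for some $q\in R^-$, that is, when \emph{$R^-$ contains a pure quaternion orthogonal to $x$}. We apply this to the three blocks of the table.
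\begin{itemize}
\item Let $R^+=C_{2N}$. Then $R^-\subset S^1$, whose only pure elements are $\pm i$. So the two cone points are exchanged, and the base is $D^2(N;)$ if $i\in R^-$ and $\RR P^2(N)$ if not.
\item Let $R^+=D^*_{4N}$. Then $R^-$ lies in $S^1\cup S^1j$ and meets $S^1j$, so $x=i$ gives a corner reflector. For $x=j$ or $e^{\pi i/N}j$, the pure elements of $S^1\cup S^1j$ orthogonal to $x$ are $\pm i$ and $\pm ix$, and all four lie in the coset $iR^+$. So the base is $D^2(;2,2,N)$ if $i\in R^-$ and $D^2(2;N)$ if not.
\item Let $R^+=T^*$, $O^*$ or $I^*$. A cone point whose index occurs only once must be fixed. This leaves the points $x=\pm(i+j+ij)/\sqrt3$ of index 3 when $R^+=T^*$. They are orthogonal to none of the pure elements $\pm i,\pm j,\pm ij$ of $T^*$, but they are orthogonal to $(i-j)/\sqrt2\in O^*\setminus T^*$. So they are exchanged in Family 14 and fixed in Families 16 and 18.
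\end{itemize}
Finally, in the first two blocks $i\in R^+$ exactly when $N$ is even, and $i\in R$ whenever $R\neq R^+$. Hence the condition $i\in R^-$ means that $N$ is even if $R=R^+$ (Families 2bis, 4bis, 10, 12, 13), and that $N$ is odd if $R\ne R^+$ (Families 3bis, 34bis, 13bis, 33, $33'$). These are the cases in the table.
\end{proof}

\end{document}
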